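\documentclass[oneside,reqno,11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\EmbIM}{\mathsf{Emb}_\partial(I,M)}
\newcommand{\EmbIS}{\mathsf{Emb}_\partial(I,S^1\times B^3)}
\newcommand{\Gpqr}{G(p,q,r)}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\prl}{\mathbin{\|}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}

\title{Brunnian Families of Arcs in 4-Manifolds\\ and the Third Taylor Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sridhar-Shapiro constructed 3-parameter families $\Gpqr$ of arcs in a 4-manifold
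$M$ and proved that they are trivial in $\pi_3T_3\EmbIM$. We give a short proof
of this theorem. In Section 3 we discard the null homotopies used to build
$\Gpqr$ and are left with a torus of pure braids, described by a Brunnian word.
In Section 4 we contract this torus in $T_3\EmbIM$, using the fact that graphs
are aspherical. In Section 5 we show that the two rational groups which the same
thesis states to be $\Q$, one of them $\pi_3\EmbIS\otimes\Q$, are infinite
dimensional.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $I=[0,1]$ and $M$ is a compact connected smooth 4-manifold with
boundary.

\begin{defn}
$\EmbIM$ is the space of $C^1$ embeddings $I\to M$ whose endpoints in
$\partial M$, and unit tangent vectors there, are prescribed. Its base point is
a smooth arc $\gamma$.
\end{defn}

We do not insist on constant speed, since the constant speed arcs form a
deformation retract.

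Budney and Gabai \cite{BG} built classes $G(p,q)\in\pi_2\EmbIM$ out of loops of
arcs called lassos. Sridhar-Shapiro \cite{SS} extended their construction to
classes $\Gpqr\in\pi_3\EmbIM$, for $p,q,r\in\pi_1M$, and studied them in Sinha's
model \cite{Sin} for the third stage of the Taylor tower,
\[
\TT=\mathrm{Map}^{sp}\bigl(C_3\lr I,C_3\lr M\bigr)\simeq T_3\EmbIM .
\]
The main theorem of that thesis \cite[Theorem 1.0.3]{SS} is the following.

\begin{thm}\label{thm:main}
For all $M$ and all $p,q,r\in\pi_1M$, the map $T_3\Gpqr\colon I^3\to\TT$ is
homotopic, relative to $\partial I^3$, to the constant map at $T_3\gamma$.
\end{thm}

The proof in \cite{SS} constructs three null homotopies of $\Gpqr$ through
immersions, transitions between each pair of them, and a transition between the
transitions. We need none of these. We first show that the pieces which close
the lassos up to a sphere can be ignored. What remains is governed by one loop
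in a wedge of three circles. All the compatibility needed in $\TT$ then comes
from extending maps of spheres into spaces homotopy equivalent to graphs.

The closest earlier work is by Kosanovi\'c \cite{Kos}. She constructs ``grasper''
families from iterated commutators of meridians, shows that those of degree $n$
are trivial in $T_n$, and locates them in the next layer of the tower. Her
trivialization uses auxiliary data constructed along with the families. Applying
it here would also require identifying $\Gpqr$ with a grasper family, and we do
not use her results. The idea that a Brunnian modification in $n+1$ places is
invisible in degree $n$ goes back to Goussarov \cite{Gou} and Habiro \cite{Hab},
and to Stanford \cite{Sta} for pure braids. It was applied to the mapping space
model for classical knots in \cite{BCKS}. Families of arcs obtained as graphs of
braids appear in \cite{KKV}, and detecting homotopy groups on tori is an idea of
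Fox \cite{Fox}. Our contribution is the reduction of $\Gpqr$ to its word, and the
use of asphericity in place of constructed transitions.

The thesis also states that two rational groups associated with $S^1\times B^3$
are isomorphic to $\Q$ \cite[Theorems 1.0.4 and 1.0.5]{SS}. These two statements
are incorrect. In Section \ref{sec:rational}, which is independent of the proof
of Theorem \ref{thm:main}, we prove the following. Here $R$ is the subgroup
generated by the images of the five face inclusions
$C_3\lr{S^1\times B^3}\to C_4\lr{S^1\times B^3}$.

\begin{thm}\label{thm:rank}
Both $\bigl(\pi_7C_4\lr{S^1\times B^3}/R\bigr)\otimes\Q$ and
$\pi_3\EmbIS\otimes\Q$ are infinite dimensional.
\end{thm}

\section{Background}

Fix disjoint closed intervals $I_1<I_2<I_3<I_4$ in $(0,1)$, and write
$\Tor=(S^1)^3$. The symbol $\prl$ means that modifications of $\gamma$ with
disjoint supports are performed simultaneously.

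\subsection{Lassos and chord diagrams}

A \emph{chord} is an embedded path in $M$ that meets $\gamma$ only at its two
ends, the \emph{foot} and the \emph{tip}. Closing it up along $\gamma$ gives its
\emph{label} in $\pi_1M$. The \emph{lasso} of a chord is a loop in $\EmbIM$
\cite[\S2.1]{SS}. A short piece of $\gamma$ at the foot travels along a thin band
following the chord, sweeps once over a small normal 2-sphere to $\gamma$ at the
tip, and returns along the band. Positive and negative lassos sweep the sphere
with opposite degrees.

\begin{defn}
A \emph{diagram} is a finite set of disjoint signed chords, each with a color
$i\in\{1,2,3\}$. All tips lie on $\gamma(I_4)$. The chords of color $i$ have
their feet on $\gamma(I_i)$ and have a common label. Let $L_i$ be the loop that
performs all lassos of color $i$ at once. The \emph{torus family} of the diagram
is
\[
\Lambda\colon\Tor\to\EmbIM,\qquad
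\Lambda(s_1,s_2,s_3)=L_1(s_1)\prl L_2(s_2)\prl L_3(s_3).
\]
The \emph{word} $w$ of the diagram is obtained by reading the tips along $I_4$,
writing $x_i^{\pm1}$ for a chord of color $i$ and sign $\pm$. The word is
\emph{Brunnian} if it becomes trivial in the free group when any one of
$x_1,x_2,x_3$ is set equal to $1$.
\end{defn}

The example to keep in mind is the ten-letter word $[[x_1,x_2],x_3]$. The next
lemma is a version of \cite[Lemma 4.2]{BG} for several chords.

\begin{lem}\label{lem:diagram}
Up to homotopy, $\Lambda$ depends only on $w$ and the three labels.
\end{lem}

\begin{proof}
The lassos have disjoint supports, so each can be reparametrized in time
separately. If we run those of one color one after another, their feet can be
slid past each other. Given two diagrams with the same word and labels, we may
therefore assume that corresponding chords have the same foot and tip. They are
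then homotopic relative to their ends. A generic one-parameter family of arcs in
a 4-manifold has no crossings, either among the arcs or with $\gamma$, so the two
systems of chords are isotopic.

A band along a chord is given by a unit normal field that is tangent to $\gamma$
at the foot and normal to $\gamma$ at the tip. This is a path in $S^2$ from a
given point to a given circle, and any two such paths are homotopic. Once the
band is chosen, there are two directions in which to sweep the sphere, and the
sign selects one.
\end{proof}

\subsection{Maps of configuration spaces}

Embed $M$ in a Euclidean space. The space $C_3\lr I$ is the simplex of points
$y=(0=y_0\le y_1\le y_2\le y_3\le y_4=1)$. A point of $C_3\lr M$ records
positions and unit tangent vectors for three points and the two fixed endpoints,
together with a direction for each pair. Such a point is required to be a limit
of configurations of distinct points. The space $\TT$ consists of the maps
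$C_3\lr I\to C_3\lr M$ that preserve strata and are aligned: when $y_j=y_k$, the
two image points coincide, and their tangent vectors and mutual direction agree
\cite[\S\S4--5]{Sin}.

Let $f$ be an immersed arc with the prescribed boundary data that is injective
on the set $\{y_0,\dots,y_4\}$. Define $\mathrm{ev}(f,y)\in C_3\lr M$ by the
positions $f(y_j)$, the directions of the $f'(y_j)$, and, for $j<k$, the
directions of
\[
\int_0^1 f'\bigl((1-v)y_j+vy_k\bigr)\,dv .
\]
This integral is a difference quotient if $y_j<y_k$ and a derivative if
$y_j=y_k$, so it is nonzero. Hence $\mathrm{ev}$ is continuous in $(f,y)$, and it
satisfies the stratum and alignment conditions. For an embedding $f$ we have
$T_3f=\mathrm{ev}(f,-)$.

Let $\Delta$ be a second 3-simplex, with barycentric coordinates
$t=(t_1,\dots,t_4)$. For nonempty $S\subseteq\{1,2,3,4\}$, let $\Delta_S$ be the
face on which $t_i=0$ for all $i\notin S$.

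\begin{defn}
A continuous family $(f_t)_{t\in\Delta}$ of immersed arcs with the prescribed
boundary data is \emph{admissible} if every double point of $f_t$ is between
$I_i$ and $I_4$ for some $i\le3$ with $t_i+t_4>0$.
\end{defn}

\begin{lem}\label{lem:ev}
There is a continuous map from the space of admissible families to $\TT$ which
sends the constant family at an embedding $f$ to $T_3f$.
\end{lem}

\begin{proof}
Let $d_i(y)$ be the distance from $\{y_1,y_2,y_3\}$ to $I_i$. Three points cannot
meet four disjoint intervals, so
\[
t_i(y)=\frac{d_i(y)}{d_1(y)+d_2(y)+d_3(y)+d_4(y)}
\]
defines a continuous map $C_3\lr I\to\Delta$. If $y$ meets both $I_i$ and $I_4$,
then $t_i(y)+t_4(y)=0$. So for an admissible family, $f_{t(y)}$ is injective on
$\{y_0,\dots,y_4\}$. Send the family to $y\mapsto\mathrm{ev}(f_{t(y)},y)$.
\end{proof}

\section{$\Gpqr$ as a Torus of Braids}

\subsection{The construction of $\Gpqr$}\label{subsec:G}

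We recall what we need from \cite[\S\S3.2, 3.4, 4.2]{SS}. The diagram has chords
$A_i,B_i,C_i,D_i$ of color $i$ for $i=1,2$, and chords $A_3,B_3$ of color $3$.
The three labels are $p,q,r$. The family $\Gpqr$ is built from the torus family
$\Lambda$ of this diagram using \emph{undo} homotopies. An undo homotopy removes
two lassos of the same color and opposite signs whose tips are adjacent among the
lassos in use. On the word, it cancels a pair $x_i^{\pm1}x_i^{\mp1}$.

Rescale the domain of $G=\Gpqr$ to the box $[-3,3]^2\times[-2,2]$, with
coordinates $(u_1,u_2,u_3)$. It is filled in four stages.
\begin{enumerate}
\item On $[-1,1]^3$, $G$ is $\Lambda$.
\item On $[-2,2]^2\times[-1,1]$, $G$ is $F_0(u_1,u_2)\prl L_3(u_3)$. The square
$F_0$ is $L_1\prl L_2$ surrounded by a collar. Two opposite sides of the collar
undo $A_1B_1$ and $C_1D_1$, the other two undo $A_2B_2$ and $C_2D_2$, and the
corners are constant.
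\item A second collar, reaching $[-3,3]^2\times[-1,1]$, undoes $A_3B_3$.
\item The top and bottom slabs contain a null homotopy $H_F$ of $F_0$, extended
by $\gamma$. On the central square, $H_F$ undoes $B_2C_2$, $B_1C_1$, $A_2D_2$ and
$A_1D_1$, in that order.
\end{enumerate}
At each stage, the pieces attached on opposite sides are mirror images of each
other. We use only the following properties.
\begin{itemize}
\item[(G1)] $G=\Lambda$ on $[-1,1]^3$, and $G=\gamma$ on the boundary of the box.
\item[(G2)] If $|u_3|\ge1$, changing the sign of $u_3$ does not change $G$.
\item[(G3)] If $|u_3|\le1$, $j\in\{1,2\}$ and $|u_j|\ge1$, changing the sign of
$u_j$ does not change $G$.
\item[(G4)] The word $w$ is Brunnian.
\end{itemize}
Property (G4) restates the cancellations listed above. When $x_3=1$, stage 4
cancels the word. When $x_1=1$ or $x_2=1$, stage 2 followed by stage 3 cancels
it.

\subsection{Removing the caps}

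Let $c\colon\Tor\to S^3$ be the quotient map from the cube with opposite faces
identified to the cube with its boundary collapsed.

\begin{lem}\label{lem:trim}
The maps $G\circ c$ and $\Lambda$ from $\Tor$ to $\EmbIM$ are homotopic.
\end{lem}

\begin{proof}
Restrict $G$ to the box $[-a,a]^2\times[-b,b]$. First keep $a=3$ and decrease $b$
from $2$ to $1$. Then keep $b=1$ and decrease $a$ from $3$ to $1$. By
(G1)--(G3), at every moment $G$ takes equal values at corresponding points of
opposite faces. After rescaling, these restrictions form a homotopy of maps
defined on $\Tor$, from $G\circ c$ to $\Lambda$.
\end{proof}

\begin{lem}\label{lem:fox}
Let $Y$ be a based space and $g\in\pi_3Y$. If $g\circ c$ is freely null
homotopic, then $g=0$.
\end{lem}

\begin{proof}
For a based space $Z$ with free loop space $\LL Z$, evaluation $\LL Z\to Z$ is a
fibration with fiber $\Omega Z$, and the constant loops give a section. So
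$\pi_{k+1}Z=\pi_k\Omega Z\to\pi_k\LL Z$ is injective for $k\ge1$. This gives
injections
\[
\pi_3Y\hookrightarrow\pi_2\LL Y\hookrightarrow\pi_1\LL\LL Y .
\]
The image of $g$ is $g\circ c$, viewed as a loop in $\LL\LL Y$. A freely null
homotopic loop is trivial in $\pi_1$.
\end{proof}

\subsection{Straightening the lassos}\label{subsec:braid}

Consider any diagram, with word
$w=x_{i_1}^{\epsilon_1}\cdots x_{i_m}^{\epsilon_m}$. Choose a tubular
neighborhood $\R^3\times[0,1]$ of $\gamma(I_4)$ that meets $\gamma$ only in
$\gamma(I_4)=\{0\}\times[0,1]$. We call the last coordinate \emph{height}. Let
$a_1,a_2,a_3$ be the standard basis of $\R^3$. Choose convex open sets
$V_i\subset\R^3$ that contain $0$ and $a_i$ but no other $a_j$.

For each $i$, push a finger of $\gamma(I_i)$ along a chord of color $i$, and lay
its end along $\{a_i\}\times[0,1]$. The resulting arc $\gamma'$ is ambient
isotopic to $\gamma$ and meets the neighborhood in four vertical strands. From
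now on we shrink $I_i$ so that it parametrizes the strand $\{a_i\}\times[0,1]$,
which we call strand $i$. Strand $4$ is $\{0\}\times[0,1]$. Cut $[0,1]$ into $m$
consecutive slabs, one for each letter.

\begin{lem}\label{lem:braid}
There are families $\ell_i(s)$, $s\in S^1$, of loops in $V_i\setminus\{0\}$ based
at $a_i$, such that $\Lambda$ is freely homotopic to the following family
$\Lambda'$. The arc $\Lambda'(s_1,s_2,s_3)$ agrees with $\gamma'$, except that in
the $k$th slab strand $i_k$ is replaced by the graph of the loop
$\ell_{i_k}(s_{i_k})^{\epsilon_k}$.
\end{lem}

\begin{proof}
In the $k$th slab, join strand $i_k$ to strand $4$ by a horizontal segment, and
give this chord the sign $\epsilon_k$. Carried back to $\gamma$ by the ambient
isotopy, these chords form a diagram with the original word and labels. By Lemma
\ref{lem:diagram}, $\Lambda$ is freely homotopic to their torus family on
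$\gamma'$.

Consider one slab, and put $i=i_k$. Give strand $i$ a short horizontal step at
the foot of the chord. The band and the lasso sphere can then both be taken in
one horizontal copy of $V_i\setminus\{0\}$. Throughout the lasso, height is now
weakly monotone along strand $i$. Within the slab, interpolate linearly from this
height function to the original, strictly monotone one, keeping the $\R^3$
coordinate fixed. The strand stays embedded. It also misses the other strands,
which are vertical in this slab and lie over points outside $V_i\setminus\{0\}$.

The lasso has become the graph of a family of loops
$S^1\to\Omega(V_i\setminus\{0\})\simeq\Omega S^2$. Such families are classified
up to homotopy by their degree in $\pi_1\Omega S^2=\Z$, and a homotopy of loops
gives an isotopy of graphs. Let $\ell_i$ be a family with the degree of a
positive lasso of color $i$. Reversing its loops gives the degree of a negative
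one.
\end{proof}

\section{$\Gpqr$ is Trivial in $\pi_3T_3\EmbIM$}

\subsection{Contracting a Brunnian word}

Let $X=D_1\vee D_2\vee D_3$ be a wedge of three unit disks, joined at the
boundary point $1$. Write $x_i$ for the boundary loop of $D_i$, so that $w$ is a
based loop in $X$. For nonempty $S\subseteq\{1,2,3,4\}$, let $X_S\subseteq X$ be
the union of all three boundary circles and the disks $D_i$ for which $i\in S$ or
$4\in S$. These spaces increase with $S$. Each is homotopy equivalent to a graph,
so $\pi_kX_S=0$ for $k\ge2$.

\begin{lem}\label{lem:word}
If $w$ is Brunnian, there is a continuous family of based loops $\omega_{\tau,t}$
in $X$, for $(\tau,t)\in I\times\Delta$, such that $\omega_{0,t}=w$, the loop
$\omega_{1,t}$ is constant, and $\omega_{\tau,t}$ lies in $X_S$ whenever
$t\in\Delta_S$.
\end{lem}

\begin{proof}
We need a map $\Delta\times I^2\to X$, prescribed on $\Delta\times\partial I^2$,
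that carries each $\Delta_S\times I^2$ into $X_S$. We build it by induction on
$|S|$. At each step it is already defined on $\partial(\Delta_S\times I^2)$, a
sphere of dimension $|S|$, and takes values there in $X_S$. If $|S|=1$, this
sphere is the loop $w$. It is null homotopic in $X_S$ because at least one circle
has been filled and $w$ is Brunnian. If $|S|\ge2$, the map extends because
$\pi_{|S|}X_S=0$.
\end{proof}

\subsection{The null homotopy}

\begin{prop}\label{prop:null}
If a diagram has Brunnian word, then $T_3\Lambda\colon\Tor\to\TT$ is freely null
homotopic.
\end{prop}

\begin{proof}
By Lemma \ref{lem:braid} we may replace $\Lambda$ by $\Lambda'$. For $s\in\Tor$
define $\rho_s\colon X\to(\R^3)^3$ as follows. At the point $ve^{2\pi
\sqrt{-1}\,\theta}$ of $D_i$, with $v,\theta\in[0,1]$, its $i$th coordinate is
\[
(1-v)\,a_i+v\,\ell_i(s_i)(\theta)\ \in V_i ,
\]
and its $j$th coordinate is $a_j$ for $j\neq i$. The three coordinates are always
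distinct, since $a_j\notin V_i$. The $i$th coordinate can equal $0$ only in the
interior of $D_i$.

For a based loop $\omega$ in $X$, let $\beta_s(\omega)$ be the arc obtained from
$\gamma'$ by replacing strands $1,2,3$ with the graphs of the three coordinates
of $\rho_s\circ\omega$. Then $\beta_s(w)=\Lambda'(s)$, and the constant loop
gives $\gamma'$. Every double point of $\beta_s(\omega)$ is between $I_i$ and
$I_4$ for some $i$ such that $\omega$ enters the interior of $D_i$. Put
\[
f_{s,\tau,t}=\beta_s(\omega_{\tau,t}),
\]
with $\omega_{\tau,t}$ from Lemma \ref{lem:word}. If $t_i=t_4=0$, then
$\omega_{\tau,t}$ lies in some $X_S$ with $i,4\notin S$, so it avoids the
interior of $D_i$. Thus the double points of $f_{s,\tau,t}$ are of the kind
allowed in an admissible family.

So far these graphs are only continuous. Make all the loops stationary near
their ends, and convolve the paths $\rho_s\circ\omega_{\tau,t}$ with one narrow
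bump function in the height variable. Strands $1,2,3$ must be pairwise disjoint
for all $(s,\tau,t)$, and strands $i$ and $4$ must be disjoint when $t_i=t_4=0$.
These are open conditions on compact sets of parameters, so they survive a
sufficiently narrow convolution. The family at $\tau=0$ is still independent of
$t$, and it is homotopic to $\Lambda'$ through embeddings by linear
interpolation. The family at $\tau=1$ is still $\gamma'$.

Now $(f_{s,\tau,t})_{t\in\Delta}$ is an admissible family depending continuously
on $(s,\tau)$. Lemma \ref{lem:ev} turns it into a homotopy $\Tor\times I\to\TT$
from $T_3\Lambda'$ to the constant map at $T_3\gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:trim}, $(T_3G)\circ c$ is homotopic to $T_3\Lambda$. By (G4)
and Proposition \ref{prop:null}, this map is freely null homotopic. By Lemma
\ref{lem:fox}, $T_3G$ is zero in $\pi_3(\TT,T_3\gamma)$.
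\end{proof}

\section{The Ranks of $\pi_7C_4\lr{S^1\times B^3}/R$ and $\pi_3\EmbIS$}
\label{sec:rational}

In this section $M=S^1\times B^3$, the arc $\gamma$ lies in a 4-ball
$B\subset M$, and all higher homotopy groups are tensored with $\Q$. Now $t_j$
denotes the loop in which the $j$th point of a configuration circles $S^1$. The
computations in \cite[\S\S5.3--5.4]{SS} solve the face relations as equations in
the $t_j$. This treats $R$ as a submodule, whereas it is only a subgroup. We
exhibit a linear map of infinite rank that vanishes on $R$.

\subsection{Background on $\pi_7C_4\lr M$}

We use the standard description of the homotopy groups of $C_k(M)$
\cite[\S3]{BG}. Forgetting the last point is a fibration with a section. The
universal cover of its fiber is homotopy equivalent to a wedge of 3-spheres
$t_i^aw_{ik}$, for $i<k$ and $a\in\Z$, where $w_{ik}$ moves point $i$ over a small
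sphere about point $k$. By Hilton's theorem, the higher homotopy groups of the
fiber form the free Lie algebra on these classes under the Whitehead product. In
particular $\pi_jC_k(M)=0$ for even $j\ge2$. For $n\in\Z^4$, the element
$t^n=t_1^{n_1}\cdots t_4^{n_4}$ sends $w_{i4}$ to $t_i^{n_i-n_4}w_{i4}$.
Compactifying, or adding tangent vectors, does not change these groups in degrees
above $3$.

Put $A=\pi_7C_4\lr M$. We take base points in the simply connected space
$C_4\lr B$, so the symmetric group $\Sigma_4$ acts on $A$. Let $N\subset A$ be the
intersection of the kernels of the four maps that forget a point. It is spanned
by the triple brackets in the $t_i^aw_{i4}$ that use each of $i=1,2,3$ once.
Therefore
\begin{equation}\label{eq:N}
N=\bigoplus_{n\in\Z^4/\Z(1,1,1,1)}t^nN_0 ,
\end{equation}
where $N_0\cong\Q^2$ is the corresponding subspace for $B$. A permutation
$\sigma$ preserves $N_0$, and $\sigma(t^n\xi)=t^{\sigma n}\sigma\xi$.

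\subsection{An alternating sum that vanishes on $R$}

Let $e_j\colon A\to A$ forget point $j$ and reinsert it, stationary, near
$\partial M$. The $e_j$ are commuting idempotents that are permuted by
$\Sigma_4$. So $P=\prod_j(1-e_j)$ is an equivariant projection onto $N$. Define
\[
\Phi=P\circ\sum_{\sigma\in\Sigma_4}\mathrm{sgn}(\sigma)\,\sigma\colon A\to N .
\]

\begin{lem}\label{lem:alt}
$\Phi(R)=0$, and $\Phi(N)$ is infinite dimensional.
\end{lem}

\begin{proof}
The outer faces $\partial^0$ and $\partial^4$ add a stationary point at the
boundary. Their images are fixed by $e_1$ and $e_4$ respectively, so they are
killed by $P$, and hence by $\Phi$. For $i=1,2,3$, the face $\partial^i$ doubles
point $i$ in the direction of a unit vector $v$. Composing with the transposition
$(i\ \,i{+}1)$ replaces $v$ by $-v$. Since $TM\cong M\times\mathbb C^2$, complex
multiplication rotates $v$ to $-v$, and this homotopy keeps the base point in
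$C_4\lr B$. So the image of $\partial^i$ is fixed by a transposition, and the
alternating sum kills it.

Now fix $0\ne\xi\in N_0$, and let $n_k=(0,k,2k,3k)$ for $k\ge1$. Then
\[
\Phi(t^{n_k}\xi)=\sum_\sigma\mathrm{sgn}(\sigma)\,t^{\sigma n_k}\sigma\xi .
\]
The vectors $\sigma n_k$, over all $\sigma$ and $k$, are distinct modulo
$(1,1,1,1)$. By \eqref{eq:N}, the elements $\Phi(t^{n_k}\xi)$ are linearly
independent.
\end{proof}

\subsection{Passing to $\pi_3\EmbIS$}

Write $T_n=T_n\EmbIM$, and let $K_n$ be the fiber of $T_n\to T_{n-1}$. We use
three published facts.
\begin{itemize}
\item The map $\EmbIM\to T_4$ is 3-connected \cite{GK}, \cite[\S3]{Sin}.
\item The $T_n$ are the partial homotopy totalizations of the cosimplicial space
of compactified configurations with tangent vectors, and $T_0$ is contractible
\cite[\S6]{Sin}.
\item In such a tower, $\pi_jK_n$ is the intersection of the kernels of the
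codegeneracies on $\pi_{n+j}$ of the $n$th space. The composite
$\pi_{j+1}K_{n-1}\to\pi_{j+1}T_{n-1}\to\pi_jK_n$ is, up to sign,
$\sum_i(-1)^i\partial^i$ \cite[Chapter X]{BK}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Lemma \ref{lem:alt} shows that $A/R$ is infinite dimensional.

Next, $\pi_4K_1\subseteq\pi_5(S^1\times S^3)=0$ and
$\pi_4K_2\subseteq\pi_6C_2(M)=0$. So $\pi_4T_2=0$, and $\pi_4K_3\to\pi_4T_3$ is
onto. The kernel of $N=\pi_3K_4\to\pi_3T_4$ is the image of $\pi_4T_3$, and it is
therefore contained in $R$. By Lemma \ref{lem:alt}, $N$ has infinite dimensional
image in $\pi_3T_4$. Finally, $\pi_3\EmbIM\to\pi_3T_4$ is onto.
\end{proof}

\section{Further Directions}

The proofs of Lemmas \ref{lem:ev}, \ref{lem:braid} and \ref{lem:word} and of
Proposition \ref{prop:null} apply unchanged with $n$ colors and $n+1$ intervals.
Thus the torus family of any Brunnian word in $n$ letters is null homotopic in
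$T_n\EmbIM$. With the evident versions of Lemmas \ref{lem:trim} and
\ref{lem:fox}, the case $n=2$ recovers the vanishing of $G(p,q)$ in
$\pi_2T_2\EmbIM$ from \cite{BG}.

We have not addressed the conjecture in \cite{SS} that $\Gpqr$ is nontrivial in
$\pi_3T_4\EmbIM$. Lemma \ref{lem:braid} suggests comparing $\Gpqr$ with the degree
three grasper classes of \cite{Kos}, whose position in the fourth layer is known.

\begin{thebibliography}{BCKS}

\bibitem[BK]{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits,
completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[BCKS]{BCKS} R.~Budney, J.~Conant, R.~Koytcheff and D.~Sinha,
\emph{Embedding calculus knot invariants are of finite type}, arXiv:1411.1832.

\bibitem[BG]{BG} R.~Budney and D.~Gabai, \emph{Knotted 3-balls in $S^4$},
arXiv:1912.09029.

\bibitem[Fox]{Fox} R.~H. Fox, \emph{Homotopy groups and torus homotopy groups},
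Ann. of Math. 49 (1948).

\bibitem[GK]{GK} T.~Goodwillie and J.~Klein, \emph{Multiple disjunction for
spaces of smooth embeddings}, J. Topol. 8 (2015).

\bibitem[Gou]{Gou} M.~Goussarov, \emph{On $n$-equivalence of knots and invariants
of finite degree}, Adv. Soviet Math. 18 (1994).

\bibitem[Hab]{Hab} K.~Habiro, \emph{Claspers and finite type invariants of
links}, Geom. Topol. 4 (2000).

\bibitem[KKV]{KKV} R.~Komendarczyk, R.~Koytcheff and I.~Voli\'c, \emph{Diagrams
for primitive cycles in spaces of pure braids and string links},
arXiv:2106.11441.

\bibitem[Kos]{Kos} D.~Kosanovi\'c, \emph{Knotted families from graspers},
arXiv:2307.14028.

\bibitem[Sin]{Sin} D.~Sinha, \emph{The topology of spaces of knots: cosimplicial
models}, Amer. J. Math. 131 (2009), arXiv:math/0202287.

\bibitem[SS]{SS} S.~Sridhar-Shapiro, \emph{Families of arcs in 4-manifolds and
maps of configuration spaces}, arXiv:2511.02111.

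\bibitem[Sta]{Sta} T.~Stanford, \emph{Vassiliev invariants and knots modulo pure
braid subgroups}, preprint, 1998.

\end{thebibliography}

\end{document}
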